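\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Invariant Imbedding Equations through Zeros of the Permittivity and
Permeability in Rough Stratified Media: Applications to Resonant Absorption
and Photonic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive invariant imbedding equations for plane electromagnetic waves that
remain valid when the permittivity or permeability of a stratified medium
passes through zero and the damping is removed. The profiles need only be
bounded and measurable, so the zeros may be degenerate or form a fractal set.
The equations cover passive bi-isotropic media, bianisotropic media with a
principal axis normal to the layers, and cold plasmas in a uniform magnetic
field of any direction. We prove that at almost every frequency, for all
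angles and polarizations, they have a pole-free solution that gives the exact
zero-damping limit of the reflection and transmission matrices and of the
tangential fields. Exceptional frequencies do occur. We also obtain an exact
law for the absorbed power. In an unmagnetized plasma, this power is the
integral of the field intensity against the local time of the plasma-frequency
profile. We apply the law to singular and Brownian profiles and to
one-dimensional photonic crystals.
\end{abstract}

\maketitle

A medium whose permittivity passes through zero can absorb a finite fraction
of an incident wave, however weak its damping is. This effect, called resonant
absorption or mode conversion, is central to plasma heating and to radio
propagation in the ionosphere \cite{denisov,ginz}. It also occurs in
metamaterials that are graded from a positive to a negative refractive index
\cite{litch}. Its theory is built around isolated resonant layers in a smooth
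profile. A turbulent or disordered profile may instead cross the resonant value
infinitely often and have no derivative at any crossing.

Invariant imbedding replaces a scattering problem by an initial value problem
for the reflection and transmission coefficients. Kim, Lim, and Lee \cite{kll}
obtained the equations for stratified media in which both $\epsilon$ and $\mu$
vary. The method was later extended to coupled waves \cite{coupled}, to
unmagnetized and magnetized plasmas \cite{kl1,kl2}, and to bi-isotropic media
\cite{kk}, and it has been used for random densities \cite{yu}. These equations
contain $1/\epsilon$, $1/\mu$, or a matrix analogue. They cease to define an
initial value problem when that coefficient is not integrable, and in practice
a small damping is kept (for example, $\im\epsilon=10^{-8}$ in
Ref.~\cite{kk}). Rigorous zero-damping limits are known for regular
coefficients. Despr\'es, Imbert-G\'erard, and Weder \cite{diw} treated a plasma
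slab with a $C^2$ permittivity having a simple zero. Later work gave
formulations without artificial damping \cite{cpd} and treated a regular
resonant interface in two dimensions \cite{kp}. A related Sturm-Liouville
problem was analyzed in Ref.~\cite{all}. For a rough profile, Fatou's theorem
suggests that the reflection coefficient has a limit at almost every frequency,
but it supplies no equation for that limit, for the fields, or for the absorbed
power.

In this letter, we obtain such equations with no assumption on the smoothness
of the profile or on the number and nature of its zeros. We imbed the slab in a
different family of problems, in which the singular part of the layers not yet
added is carried by a thin passive sheet. The underlying change of variables is
the quasi-derivative substitution of singular Sturm-Liouville theory
\cite{aez,ss,gm}, where a square-integrable primitive of the singular
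coefficient is \emph{assumed}. We show that causality and passivity provide
such a primitive at almost every frequency, and we extend the substitution to
coupled waves and oblique magnetic fields. To our knowledge, the resulting
limit theorem and absorption law for rough profiles are new.

We use Gaussian units with $c=1$ and fields proportional to
$e^{iqx-i\omega t}$, $\omega>0$. The slab fills $0\le z\le L$ and obeys
$({\bf D},{\bf B})=M(z;\omega)({\bf E},{\bf H})$, where $M$ is a $6\times6$
matrix. The uniform media in $z>L$ and $z<0$ have positive constants
$\epsilon_1,\mu_1$ and $\epsilon_2,\mu_2$, respectively. The wave arrives from
$z>L$ at an angle $\theta<\pi/2$, so that
\[
q=\sqrt{\epsilon_1\mu_1}\,\omega\sin\theta,\qquad
p=\sqrt{\epsilon_1\mu_1}\,\omega\cos\theta,\qquad
p_2=\sqrt{\epsilon_2\mu_2\omega^2-q^2},
\]
with $p_2\ge0$ or $\im p_2>0$. For matrices we write
$\im X=(X-X^\dagger)/2i$ and $\re X=(X+X^\dagger)/2$, and inequalities refer to
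quadratic forms. We collect the tangential fields in
\[
\psi=\begin{pmatrix}u\\ v\end{pmatrix},\qquad
u=\begin{pmatrix}E_y\\ H_y\end{pmatrix},\qquad
v=\begin{pmatrix}H_x\\ -E_x\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\ 1&0\end{pmatrix},
\]
where $J$ has $2\times2$ blocks. The energy flux toward negative $z$ is
proportional to $\psi^\dagger J\psi$. Maxwell's equations read
\begin{equation}
J\psi'=-i\,(\omega D_y-qH_z,\ \omega B_y+qE_z,\ \omega B_x,\ -\omega D_x)^T,
\qquad \omega B_z=qE_y,\qquad \omega D_z=-qH_y .
\label{eq:max}
\end{equation}
For the two classes of media defined next, eliminating $E_z$ and $H_z$ gives
\begin{equation}
J\psi'=-i\left[A(z)+\xi f(z)\eta\right]\psi .
\label{eq:sys}
\end{equation}
Here $A$ is bounded, $\xi$ and $\eta$ do not depend on $z$, and $f$ contains
all the singularities.

In class I, $M$ does not couple the $z$ components of the fields to the $x$ and
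$y$ components. This class includes the isotropic media of Ref.~\cite{kll} and
the bi-isotropic media of Ref.~\cite{kk}. We assume that $M(z;\Omega)$ is
measurable in $z$, analytic for $\im\Omega>0$, and satisfies
\begin{equation}
\im[\Omega M(z;\Omega)]\ge c_0\im\Omega
\label{eq:pass}
\end{equation}
for some $c_0>0$. This is the usual expression of causality and passivity. We
consider an interval of frequencies $\omega$ for which $M(z;\omega)$ is bounded
in $z$ and $M(z;\Omega)\to M(z;\omega)$ uniformly in $z$ as $\Omega\to\omega$.
Define the $2\times2$ matrix $m$ by $(-B_z,D_z)^T=m\,(-H_z,E_z)^T$. Then
Eq.~(\ref{eq:max}) gives $(-H_z,E_z)^T=-q(\omega m)^{-1}u$, and hence
\begin{equation}
f=-(\omega m)^{-1},\qquad
\xi=\eta^\dagger=q\begin{pmatrix}1\\0\end{pmatrix},\qquad
A\psi=\omega\,(D_y,B_y,B_x,-D_x)^T .
\label{eq:I}
\end{equation}
Here $\xi$ is a $4\times2$ matrix, $\eta J\xi=0$, and $\im A\ge0$. An isotropic
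medium has $m={\rm diag}(\mu,\epsilon)$ and
$A=\omega\,{\rm diag}(\epsilon,\mu,\mu,\epsilon)$. We introduce damping of
strength $\nu$ by replacing $M(z;\omega)$ with $M(z;\Omega_\nu(z))$, where
\[
\Omega_\nu(z)=\omega+i\nu\Gamma(z)+o(\nu)
\]
uniformly in $z$, and $\Gamma$ is any measurable function lying between two
positive constants. Drude and Lorentz media with collision frequency
$2\nu\Gamma(z)$ are of this form, with
$\Omega_\nu^2=\omega^2+2i\nu\Gamma\omega$.

Class II consists of cold electron plasmas in a uniform static magnetic field
that makes any angle $\alpha$ with the $z$ axis. Here $\mu=1$ and
$\epsilon=1+n(z)\chi$, where $n=\omega_p^2\ge0$ is bounded and measurable. With
collision frequency $\nu$, one has $\omega\chi=h(\omega+i\nu)$. The matrix $h$
is rational, is Hermitian on the real axis, and has
\[
h_{zz}(\omega)=-\frac{\cos^2\alpha}{\omega}
-\frac{\omega\sin^2\alpha}{\omega^2-\omega_c^2},
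\qquad \frac{dh_{zz}}{d\omega}>0 ,
\]
where $\omega_c$ is the cyclotron frequency. We discard the finitely many
frequencies at which $h$ has a pole or $h_{zz}$ vanishes. In
Eq.~(\ref{eq:max}), $H_z=qE_y/\omega$ is regular. The component $E_z$ enters
through the column $(\omega\epsilon_{yz},q,0,-\omega\epsilon_{xz})^T$, and
\[
E_z=f\,(\omega\epsilon_{zy},q,0,-\omega\epsilon_{zx})\psi,
\qquad f=-1/(\omega\epsilon_{zz}).
\]
Since $n=(\epsilon_{zz}-1)/\chi_{zz}$, the column equals
$\xi+\omega\epsilon_{zz}\xi_1$, where
\begin{equation}
\xi_1=(\chi_{yz},0,0,-\chi_{xz})^T/\chi_{zz},\qquad
\xi=(0,q,0,0)^T-\omega\xi_1 .
\label{eq:II}
\end{equation}
The row equals $\eta+\omega\epsilon_{zz}\eta_1$, where $\eta$ and $\eta_1$ are
the corresponding rows with the indices of $\chi$ transposed. Multiplying out
gives Eq.~(\ref{eq:sys}) with
\[
A=A_0-\xi_1\eta-\xi\eta_1-\omega\epsilon_{zz}\xi_1\eta_1 ,
\]
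where $A_0$ collects the terms of Eq.~(\ref{eq:max}) that do not contain $E_z$.
At $\nu=0$, $A$ is Hermitian, $\eta=\xi^\dagger$, and the number
$\gamma\equiv\eta J\xi=2q\omega\re\chi_{xz}/\chi_{zz}$ is real. In both
classes, a subscript $\nu$ will mark the damped quantities, and $A_\nu\to A$
uniformly in $z$.

We now remove $f$ from the differential equation. For $\nu>0$, let
\begin{equation}
P(l)=\int_l^L f(z)\,dz,\qquad
g(l)=\exp\left[iJ\xi P(l)\eta\right],\qquad \psi=g\phi .
\label{eq:g}
\end{equation}
In class I the exponent has zero square, so $g^{\pm1}=1\pm iJ\xi P\eta$ and the
upper half of $\phi$ is still $u$. In class II, $P$ is a scalar and
$(J\xi\eta)^2=\gamma J\xi\eta$, so
\begin{equation}
g^{\pm1}=1\pm iP\,J\xi\eta\int_0^1e^{\pm is\gamma P}\,ds .
\label{eq:gII}
\end{equation}
In both cases $g'=-iJ\xi f\eta\,g$ and $g(L)=1$. Therefore
\begin{equation}
\phi'=-i\,g^{-1}JA\,g\,\phi .
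\label{eq:phi}
\end{equation}
Physically, $\phi(l)$ is the field above the partial slab $[0,l]$ after it has
been covered by a sheet with transfer matrix $g(l)^{-1}$. The sheet disappears
at $l=L$.

To separate incoming and outgoing waves, we introduce
\[
K=\frac{p}{\omega}\,{\rm diag}(\mu_1^{-1},\epsilon_1^{-1}),\qquad
K_2=\frac{p_2}{\omega}\,{\rm diag}(\mu_2^{-1},\epsilon_2^{-1}),\qquad
C=\begin{pmatrix}K^{-1/2}&K^{-1/2}\\ K^{1/2}&-K^{1/2}\end{pmatrix},\qquad
\phi=C\begin{pmatrix}a\\ b\end{pmatrix}.
\]
In $z>L$, $a$ is the amplitude of the incoming wave and $b$ is that of the
reflected wave. The radiation condition in $z<0$ is $v(0)=K_2u(0)$. We take $a$
and $b$ to be the $2\times2$ matrices that solve Eq.~(\ref{eq:phi}) with
\begin{equation}
\begin{pmatrix}a(0)\\ b(0)\end{pmatrix}
=C^{-1}g(0)^{-1}\begin{pmatrix}1\\ K_2\end{pmatrix}K^{-1/2}.
\label{eq:ic}
\end{equation}
Since $C^\dagger JC=2\,{\rm diag}(1,-1)$, Eq.~(\ref{eq:phi}) becomes
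$a'=-i(W_{11}a+W_{12}b)$ and $b'=i(W_{21}a+W_{22}b)$, where the $W_{jk}$ are
the $2\times2$ blocks of
\[
W=\tfrac12\,C^\dagger J g^{-1}JA\,g\,C .
\]
Differentiating $r=ba^{-1}$ and $t=a^{-1}$, we obtain the invariant imbedding
equations
\begin{equation}
\frac{dr}{dl}=i\left(W_{21}+W_{22}r+rW_{11}+rW_{12}r\right),\qquad
\frac{dt}{dl}=i\,t\left(W_{11}+W_{12}r\right).
\label{eq:rt}
\end{equation}
Their initial values follow from Eq.~(\ref{eq:ic}). For an incident amplitude
given by a unit vector $e$, the reflectivity, the transmissivity, and the field
in the slab are
\begin{equation}
{\cal R}=|r(L)e|^2,\qquad
{\cal T}=e^\dagger t(L)^\dagger K^{-1}(\re K_2)\,t(L)e,\qquad
\psi(z)=g(z)\,C\begin{pmatrix}1\\ r(z)\end{pmatrix}t(z)^{-1}t(L)e .
\label{eq:out}
\end{equation}

For an $s$ wave in an isotropic medium, these equations are scalar. Let
$\tilde\epsilon=\epsilon/\epsilon_1$, $\tilde\mu=\mu/\mu_1$, and
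\[
\Pi(l)=-ip\tan^2\theta\int_l^L\frac{dz}{\tilde\mu(z)},\qquad
V=1-r+\Pi\,(1+r).
\]
Then Eq.~(\ref{eq:rt}) reduces to
\begin{equation}
\frac{dr}{dl}=\frac{ip}{2}\left[\frac{\tilde\epsilon}{\cos^2\theta}(1+r)^2
-\tilde\mu V^2\right],\qquad
\frac{dt}{dl}=\frac{ip}{2}\left[\frac{\tilde\epsilon}{\cos^2\theta}(1+r)
+\tilde\mu(1-\Pi)V\right]t .
\label{eq:scalar}
\end{equation}
The initial conditions are $r(0)=(1-Y)/(1+Y)$ and $t(0)=2/(1+Y)$, with
$Y=\mu_1p_2/(\mu_2p)-\Pi(0)$. Interchanging $\epsilon$ and $\mu$ gives the $p$
wave. At normal incidence, Eq.~(\ref{eq:scalar}) coincides with the equations
of Ref.~\cite{kll}. At oblique incidence, their coefficient $1/\mu$ has been
replaced by its primitive. The following theorem shows that this replacement
allows the damping to be set to zero.

\medskip
\noindent\textbf{Theorem.} \emph{Consider a medium of class I or II. For all
$\omega$ outside a set of measure zero, which does not depend on $\theta$, on
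the polarization, or on the surrounding media, the following statements hold
as $\nu\to0^+$.}

(i) \emph{$P_\nu$ converges in $L^2(0,L)$ to a function $P$, and $P_\nu(0)$
converges to a finite limit, denoted by $P(0)$. There is a finite positive
measure $\rho$ on $[0,L]$, matrix valued in class I, such that
$\im P(l)=\rho([l,L])$ for $l=0$ and almost every $l$. In class I, the limit
does not depend on the damping profile $\Gamma$, although the exceptional set
may.}

(ii) \emph{With this $P$ and the undamped $A$, $\xi$, $\eta$, the matrix $W$ is
integrable. The initial value problem (\ref{eq:ic}), (\ref{eq:rt}) has a unique
absolutely continuous solution on all of $[0,L]$, and $\|r(l)\|\le1$.}

(iii) \emph{The reflection and transmission matrices of the damped slab
converge to $r(L)$ and $t(L)$. Its tangential field converges in $L^2$ to the
field $\psi$ of Eq.~(\ref{eq:out}). In class I, $E_y$ and $H_y$ converge
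uniformly.}

(iv) \emph{The absorbed fraction of the incident power is}
\begin{equation}
1-{\cal R}-{\cal T}=\int_0^L\psi^\dagger(\im A)\psi\,dz
+\int_{[0,L]}\phi^\dagger\,d\sigma\,\phi ,
\label{eq:abs}
\end{equation}
\emph{where $\sigma$ is the positive matrix measure defined by}
\begin{equation}
\sigma([l,L])=
\begin{cases}
\xi\,\rho([l,L])\,\xi^\dagger & \text{in class I},\\[4pt]
\xi\xi^\dagger\,\dfrac{1-e^{-2\gamma\rho([l,L])}}{2\gamma} & \text{in class II}.
\end{cases}
\label{eq:sigma}
\end{equation}
\emph{The fraction is understood as its limit when $\gamma=0$.}
\medskip

The proof rests on a lemma about boundary values. Limits of this kind are
familiar in stationary scattering theory \cite{be}. We give a direct argument
that uses the parallel sum of network theory \cite{ad}. We call the approach
$\Omega\to\omega$ nontangential if $|\Omega-\omega|/\im\Omega$ stays bounded.
We shall use two classical facts. First, a matrix function that is analytic in
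the upper half-plane and has a nonnegative imaginary part has finite
nontangential limits almost everywhere. Second, a power series in the unit disk
whose coefficients lie in a separable Hilbert space and have square-summable
norms has nontangential limits in norm almost everywhere
(Ref.~\cite{nf}, Chap.~V).

\medskip
\noindent\textbf{Lemma.} \emph{Let the square matrix $F(z;\Omega)$ be
measurable in $z$ and analytic for $\im\Omega>0$, with $\im F\ge0$ and
$\|F\|\le{\rm const}/\im\Omega$. Put $I(l;\Omega)=\int_l^LF(z;\Omega)\,dz$. For
almost every real $\omega$, as $\Omega\to\omega$ nontangentially, $I(0;\Omega)$
has a finite limit and $I(\cdot\,;\Omega)$ converges in $L^2(0,L)$.}
\medskip

To prove the lemma, write $I=I(l;\Omega)$ and $Q=I(0;\Omega)+i$. We have
$\im I\ge0$ and $\im(Q-I)\ge1$, so $Q$ is invertible. Define $X=Q^{-1}I$ and
$S=I-IQ^{-1}I$. Expanding the right-hand side below and using $QX=I$, we find
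\begin{equation}
S=(1-X)^\dagger I\,(1-X)+X^\dagger(Q-I)X .
\label{eq:par}
\end{equation}
It follows that $\im S\ge X^\dagger X$, and therefore
\begin{equation}
\int_0^L\tr(X^\dagger X)\,dl\le\im\int_0^L\tr S\,dl .
\label{eq:major}
\end{equation}
The left-hand side is the squared norm of the analytic function
$\Omega\mapsto X(\cdot\,;\Omega)$, which takes values in the Hilbert space of
square-integrable matrix functions of $l$. The right-hand side is harmonic in
$\Omega$. Map the half-plane onto the unit disk and average
Eq.~(\ref{eq:major}) over circles centered at the origin. The averages are
bounded by the value of the right-hand side at the center, so the Taylor
coefficients of $X$ have square-summable norms. Hence $X$ has nontangential
limits in $L^2$ almost everywhere. The matrix $Q$ has finite nontangential
limits almost everywhere, and $I=QX$. This proves the lemma.

Two properties of the limit $I(l)$ will be needed. The function
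$\im I(l;\Omega)$ is nonincreasing in $l$ and lies between $0$ and
$\im I(0;\Omega)$. Passing to a subsequence that converges for almost every $l$
shows that $\im I(l)$ is the mass of $[l,L]$ for a positive measure of total
mass $\im I(0)$. Also, for each fixed $l$, $I(l;\Omega)$ has boundary values at
almost every $\omega$. By Fubini's theorem, for almost every $\omega$ these
values agree with $I(l)$ at almost every $l$.

We now prove (i) for class I. By Eq.~(\ref{eq:pass}),
$F=-[\Omega m(z;\Omega)]^{-1}$ satisfies the assumptions of the lemma, and
\[
P_\nu(l)=\int_l^L\frac{\Omega_\nu(z)}{\omega}\,F(z;\Omega_\nu(z))\,dz .
\]
Choose measurable functions $\Gamma_j$ that take finitely many values, obey the
same bounds as $\Gamma$, and satisfy $|\Gamma_j-\Gamma|\le1/j$. Define
$P^j_\nu$ like $P_\nu$, but with $\omega+i\nu\Gamma_j(z)$ in place of
$\Omega_\nu(z)$. Apply the lemma to the restriction of $F$ to each level set of
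each $\Gamma_j$, and discard the countably many exceptional sets. Summing over
the level sets shows that, for every $j$, $P^j_\nu\to I$ in $L^2$ and at $l=0$.

For a fixed vector $x$, the Schwarz-Pick inequality gives
$|\partial_\Omega(x^\dagger Fx)|\le\im(x^\dagger Fx)/\im\Omega$. Together with
Harnack's inequality for $\im(x^\dagger Fx)$, this yields
\[
\|F(z;\Omega_\nu)-F(z;\omega+i\nu\Gamma_j)\|
\le c\,[1/j+o(1)]\,\tr\im F(z;\omega+i\nu),
\]
where $c$ is independent of $z$, $j$, and small $\nu$. Since $\nu\|F\|$ is
bounded, the change in the prefactor $\Omega_\nu/\omega$ contributes at most
$c\,[1/j+o(1)]$ to the integrand. Thus, with a possibly larger $c$,
\[
\sup_l\|P_\nu(l)-P_\nu^j(l)\|
\le c\,[1/j+o(1)]\left[L+\tr\im I(0;\omega+i\nu)\right].
\]
The last bracket stays bounded. Letting $\nu\to0$ and then $j\to\infty$ proves
(i), with $P=I$. Since $g^{\pm1}$ is linear in $P$, we also have
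$g_\nu^{\pm1}\to g^{\pm1}$ in $L^2$ and at $l=0$.

For class II, put $\lambda_\nu=-\omega/h_{zz}(\omega+i\nu)$. Then
\[
P_\nu(l)=\frac{\lambda_\nu}{\omega}\int_l^L\frac{dz}{n(z)-\lambda_\nu},\qquad
\lambda_\nu=\lambda_0+\frac{i\nu\omega}{h_{zz}^2}\frac{dh_{zz}}{d\omega}
+O(\nu^2).
\]
So $\lambda_\nu$ approaches $\lambda_0$ nontangentially from above, and we can
apply the lemma to $F=1/[n(z)-\Omega]$. Because $\lambda_0$ is a nonconstant
rational function of $\omega$, the exceptional values of $\lambda_0$ correspond
to a null set of frequencies. If $\lambda_0>0$, the prefactor preserves the
sign of $\rho$. If $\lambda_0<0$, then $P$ is real and $\rho=0$. This proves
(i).

In this class, $|P_\nu(l)|=O(1/\nu)$ and $\im P_\nu(l)=O(1)$ uniformly in $l$.
The second bound follows from
$0\le\im I(l;\lambda_\nu)\le\im I(0;\lambda_\nu)$ and $\im\lambda_\nu=O(\nu)$.
Since $\gamma_\nu=\gamma+O(\nu)$ with $\gamma$ real, $\im(\gamma_\nu P_\nu)$ is
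uniformly bounded. Equation (\ref{eq:gII}) then gives
$\|g_\nu^{\pm1}\|\le c\,(1+|P_\nu|)$. The matrices $g_\nu^{\pm1}$ converge in
measure, and their squared norms are uniformly integrable because $P_\nu$
converges in $L^2$. Hence $g_\nu^{\pm1}\to g^{\pm1}$ in $L^2$, and also at
$l=0$, in this class too.

The rest of the proof is common to both classes. The coefficient in
Eq.~(\ref{eq:phi}) is the product of two factors that converge in $L^2$ and one
that converges uniformly. It therefore converges in $L^1$, and $W$ is
integrable. The initial values (\ref{eq:ic}) converge as well. By Gronwall's
inequality, $a_\nu$ and $b_\nu$ converge uniformly to the solution $a,b$ of the
limiting linear problem.

It remains to show that $a(l)$ is never singular. At $\nu=0$, we have
$\eta=\xi^\dagger$. In class I, direct multiplication gives
$g^\dagger Jg=J-2\xi(\im P)\xi^\dagger$. In class II, the identity
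$(J\xi\xi^\dagger)^\dagger J=J(J\xi\xi^\dagger)$ gives
$g^\dagger Jg=J\exp[-2(\im P)J\xi\xi^\dagger]$. In both cases,
\[
g(l)^\dagger Jg(l)=J-2\sigma([l,L])
\]
for $l=0$ and almost every $l$, with $\sigma$ given by Eq.~(\ref{eq:sigma}).
This measure is positive because $(1-e^{-2\gamma x})/2\gamma$ increases with
$x$ for either sign of $\gamma$.

Let $G(l)=J-2\sigma((l,L])$, and let $\phi$ be any vector solution of
Eq.~(\ref{eq:phi}). The function $G$ has bounded variation, and $\phi$ is
absolutely continuous. Almost everywhere, $G\phi'=-ig^\dagger A\psi$, so that
$2\re(\phi^\dagger G\phi')=2\psi^\dagger(\im A)\psi$. The product rule for
Stieltjes integrals now gives, for every $l\in[0,L]$,
\begin{equation}
\phi(l)^\dagger G(l)\phi(l)=\psi(0)^\dagger J\psi(0)
+2\int_0^l\psi^\dagger(\im A)\psi\,dz
+2\int_{[0,l]}\phi^\dagger\,d\sigma\,\phi ,
\label{eq:flux}
\end{equation}
where $\psi(0)=g(0)\phi(0)$. Under the radiation condition, the first term on
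the right is $2u(0)^\dagger(\re K_2)u(0)\ge0$, and the other two terms are
nonnegative. Since $J\ge G(l)$, we conclude that
\[
|a(l)x|^2-|b(l)x|^2\ge0
\]
for every vector $x$. If $a(l)x=0$, then $b(l)x=0$. The corresponding solution
$\phi$ then vanishes identically, and Eq.~(\ref{eq:ic}) forces $x=0$.

Thus $a(l)$ is invertible and $\|r(l)\|\le1$. The solution of
Eq.~(\ref{eq:rt}) is unique, since the right-hand sides are locally Lipschitz
in $r$ and $t$ with integrable coefficients. This proves (ii). For small $\nu$,
$a_\nu(L)$ is invertible as well. Because $g_\nu(L)=1$, the physical reflection
and transmission matrices are $b_\nu(L)a_\nu(L)^{-1}$ and $a_\nu(L)^{-1}$.
Their convergence, and that of $\psi_\nu=g_\nu\phi_\nu$, gives (iii). Finally,
Eq.~(\ref{eq:flux}) at $l=L$ is Eq.~(\ref{eq:abs}). This completes the proof.

In class I, statements (ii)--(iv) used only (i), so they hold at any particular
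frequency at which (i) can be checked. For example, take a plasma of linear
density with uniform collisions and $\tilde\epsilon=(z-z_0)/D$, where $D>0$ and
$0<z_0<L$. Direct integration gives, for the $p$ wave,
\[
\Pi(l)=-ipD\tan^2\theta\left[\ln\left|\frac{L-z_0}{l-z_0}\right|
-i\pi\,\Theta(z_0-l)\right],
\]
where $\Theta$ is the step function. The pole in the equations of
Ref.~\cite{kll} has become an integrable logarithm.

As a first application, we consider a $p$ wave in an unmagnetized lossless
plasma with any bounded measurable plasma frequency $\omega_p(z)\ge0$. The
relevant entry of $F$ is
\[
\frac{\Omega}{\omega_p^2-\Omega^2}
=\frac12\left(\frac1{\omega_p-\Omega}-\frac1{\omega_p+\Omega}\right).
\]
The imaginary part of the boundary value of the Cauchy transform of a measure
is, almost everywhere, $\pi$ times the derivative of its distribution function.
Hence the corresponding entry of $\rho$ is $(\pi/2)\ell_\omega$, where
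\[
\ell_\omega([l,L])=\frac{d}{d\omega}\,
\big|\{z\in[l,L]:\omega_p(z)\le\omega\}\big|
\]
for $l=0$ and almost every $l$, and $|\cdot|$ denotes length. The measure
$\ell_\omega$ is the occupation density, or local time \cite{gh}, of the
profile at the level $\omega$. Let $H$ be the field $H_y$ produced by an
incident wave of unit amplitude. Equation (\ref{eq:abs}) becomes
\begin{equation}
1-{\cal R}-{\cal T}=\frac{\pi\epsilon_1\omega q^2}{2p}
\int_{[0,L]}|H(z)|^2\,d\ell_\omega(z).
\label{eq:local}
\end{equation}

Suppose that $q\ne0$ and $p_2>0$. Then the transmitted flux is positive,
because $t(L)\ne0$. By Eq.~(\ref{eq:flux}), $\phi^\dagger J\phi>0$ throughout
the slab, so $H$ has no zeros. Consequently, ${\cal R}+{\cal T}=1$ if and only
if $\ell_\omega=0$. In other words, \emph{the lossless plasma conserves the
wave energy at almost every frequency if and only if the distribution of the
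values of $\omega_p$ has no absolutely continuous part.} When
$\ell_\omega\neq0$, approximations by finitely many uniform undamped layers
cannot converge to the correct result, since each of them conserves the flux.

Three kinds of profile illustrate this criterion. If $\omega_p$ is absolutely
continuous, the change-of-variables formula shows that, for almost every
$\omega$, $\ell_\omega$ is a sum of point masses $1/|d\omega_p/dz|$ at the
crossings $\omega_p(z)=\omega$. Equation (\ref{eq:local}) is then the classical
formula for resonant absorption \cite{denisov,ginz}. Next, let $\omega_p$ be
continuous and strictly increasing, with zero derivative almost everywhere. The
set on which the derivative vanishes has full length and an image of length
zero, so the distribution is singular. At almost every frequency in the range
of $\omega_p$, the permittivity then passes continuously through zero and
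nothing is absorbed. Finally, let $\omega_p=\omega_0e^{\beta(z)}$, where
$\beta$ is a Brownian path. Then $\omega\ell_\omega$ is the Brownian local time
at the level $\ln(\omega/\omega_0)$. Almost surely, this measure has no point
masses and is nonzero at every level inside the range of the path \cite{ry}.
The plasma absorbs at almost every frequency in that range, although no single
plane absorbs a finite amount.

The exceptional frequencies in the theorem cannot be removed, even for monotone
Lipschitz profiles. Fix $\omega$, and let $\omega_p^2=\omega^2+y$ with
$|y|\le y_0<\omega^2$. Define the profile, in suitable units, by
$dz/dy=2+\sin\ln|y|$, so that $y=0$ at $z=L/2$. For uniform collisions,
$\Omega_\nu^2=\omega^2+i\delta$ with $\delta\to0^+$, and the $p$-wave entry of
$P_\nu$ is
\[
P_\nu(l)=\frac{\Omega_\nu^2}{\omega}\int_{y(l)}^{y_0}
\frac{2+\sin\ln|y|}{y-i\delta}\,dy .
\]
Using $\int_{-\infty}^{\infty}|s|^i(1+s^2)^{-1}ds=\pi/\cosh(\pi/2)$, we find
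\[
P_\nu(0)=i\pi\omega\left[2+\frac{\sin\ln\delta}{\cosh(\pi/2)}\right]+o(1).
\]
Along a sequence on which $\sin\ln\delta$ is constant, $P_\nu(l)$ converges for
$l\ne L/2$. It is bounded by $c\,(1+|\ln|l-L/2||)$, because the numerator is
even in $y$, and so it converges in $L^2$. The limit has a real part that is
independent of the sequence, while $\rho$ is a point mass at $L/2$ whose weight
$\rho_0$ depends on the sequence.

The pair $(H,\,-E_x-iq^2H\re P)$ then obeys the same equations and radiation
condition for every sequence, except that its second member jumps by
$q^2\rho_0H(L/2)$ at $L/2$. If $q\ne0$ and $p_2>0$, then $H(L/2)\ne0$. Different
weights thus give linearly independent solutions above $L/2$, and hence
different values of $r(L)$. The reflection coefficient has no zero-damping
limit at this frequency.

As a second application, we consider a one-dimensional photonic crystal made of
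an unmagnetized lossless plasma with period $\Lambda$. We apply
Eq.~(\ref{eq:flux}) with $L=\Lambda$ to an oblique $p$ wave. For a Bloch wave
with real wave number $\kappa$, we have $\psi(\Lambda)=e^{i\kappa\Lambda}\psi(0)$.
The fluxes at the two ends of the cell are equal, and so
$\int|H|^2d\ell_\omega=0$. If $\ell_\omega\ne0$, the continuous function $H$
must vanish at some point $z_0$. At $l=z_0$, the left-hand side of
Eq.~(\ref{eq:flux}) and both integrals vanish, so the flux is zero. Thus, at
almost every frequency for which the local time of a cell is nonzero, the
crystal has no oblique $p$-polarized Bloch wave with real $\kappa$ that carries
energy across the layers. The $s$ wave involves only $1/\mu=1$ and keeps its
ordinary band structure. This contrasts with the crystals studied in
Ref.~\cite{kll}, in which the $s$ and $p$ gaps coincide.

In summary, Eq.~(\ref{eq:rt}) gives the zero-damping limit by an initial value
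problem of the same size as the damped one. The singular coefficient enters
only through the function $P$, which is computed once per frequency and serves
for all angles. Our proof uses the fact that $\xi$ and $\eta$ are independent
of $z$. It does not cover general tilted anisotropic media in which the
coupling to the resonant field component varies roughly with depth.

\begin{thebibliography}{99}
\bibitem{denisov} N. G. Denisov, Sov. Phys. JETP {\bf 4}, 544 (1957).
\bibitem{ginz} V. L. Ginzburg, {\it The Propagation of Electromagnetic Waves in
Plasmas} (Pergamon, Oxford, 1970).
\bibitem{litch} N. M. Litchinitser {\it et al.}, arXiv:0801.0241.
\bibitem{kll} K. Kim, H. Lim, and D.-H. Lee, arXiv:cond-mat/0204216.
\bibitem{coupled} K. Kim, D.-H. Lee, and H. Lim, Europhys. Lett. {\bf 69}, 207
(2005); arXiv:physics/0412121.
\bibitem{kl1} K. Kim and D.-H. Lee, Phys. Plasmas {\bf 12}, 062101 (2005);
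arXiv:physics/0503209.
\bibitem{kl2} K. Kim and D.-H. Lee, Phys. Plasmas {\bf 13}, 042103 (2006);
arXiv:physics/0602155.
\bibitem{kk} S. Kim and K. Kim, J. Opt. {\bf 18}, 065605 (2016);
arXiv:1604.00450.
\bibitem{yu} D. J. Yu and K. Kim, Phys. Plasmas {\bf 20}, 122104 (2013).
\bibitem{diw} B. Despr\'es, L.-M. Imbert-G\'erard, and R. Weder, J. Math. Pures
Appl. {\bf 101}, 623 (2014); arXiv:1210.0779.
\bibitem{cpd} M. Campos Pinto and B. Despr\'es, SIAM J. Math. Anal. {\bf 49},
3637 (2017).
\bibitem{kp} M. Kachanovska and \'E. Peillon, arXiv:2510.15153.
\bibitem{all} V. Adamjan, H. Langer, and M. Langer, J. Differential Equations
{\bf 171}, 315 (2001).
\bibitem{aez} F. V. Atkinson, W. N. Everitt, and A. Zettl, Differential Integral
Equations {\bf 1}, 213 (1988).
\bibitem{ss} A. M. Savchuk and A. A. Shkalikov, Math. Notes {\bf 66}, 741 (1999).
\bibitem{gm} A. Goriunov and V. Mikhailets, Methods Funct. Anal. Topology
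{\bf 16}, 120 (2010); arXiv:1002.4371.
\bibitem{be} M. Sh. Birman and S. B. \`Entina, Math. USSR Izv. {\bf 1}, 391
(1967).
\bibitem{ad} W. N. Anderson and R. J. Duffin, J. Math. Anal. Appl. {\bf 26}, 576
(1969).
\bibitem{nf} B. Sz.-Nagy and C. Foias, {\it Harmonic Analysis of Operators on
Hilbert Space} (North-Holland, Amsterdam, 1970).
\bibitem{gh} D. Geman and J. Horowitz, Ann. Probab. {\bf 8}, 1 (1980).
\bibitem{ry} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian
Motion}, 3rd ed. (Springer, Berlin, 1999), Chaps. VI and XI.
\end{thebibliography}

\end{document}
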